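\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\comb}{comb}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}

\title{Free sequences and the reaping number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 06E05}
\keywords{maximal free sequence, reaping number, ultrafilter number}

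\begin{document}

\begin{abstract}
Let $\mf f$ be the least size of a maximal free sequence in
$\mc P(\omega)/\mathrm{fin}$. Chodounsk\'y, Fischer and Greb\'{\i}k proved that
$\omega_1=\mf i=\mf f<\mf u$ holds in a model of Shelah. We show in
\textsf{ZFC} that $\mf f\le\mf u$, and that $\mf f=\mf r$ whenever
$\mf d=\mf i<\aleph_\omega$. Their conclusion therefore holds in every model of
$\omega_1=\mf i<\mf u$. We then show that $\mf f=\mf r$ is not provable: over a
model of \textsf{GCH}, for any regular $\omega_2\le\kappa<\lambda$, a c.c.c.\
poset forces $\mf r=\kappa$ and $\mf f=\mf u=\mf c=\lambda$. This answers their
questions on $\mf r<\mf f$ and $\mf u<\mf f$, and separates $\mf r$ from
$\mf u$ by an arbitrarily large gap.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
For $a\subseteq\omega$ we write $a^1=a$ and $a^0=\omega\setminus a$. A family is
\emph{centered} if its finite subfamilies have infinite intersections. All
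filters are proper and contain the cofinite sets, and a set is
\emph{$\mc F$-positive} if it meets every member of the filter $\mc F$. Cardinal
characteristics are denoted as in~\cite{blass}. In particular, $\mf r$ is the
least size of a \emph{reaping} family, that is, a family
$\mc R\subseteq[\omega]^\omega$ such that for every $Z\subseteq\omega$ some
member of $\mc R$ is almost contained in $Z$ or in $Z^0$.

\begin{definition}
A sequence $\sq{a_\alpha\mid\alpha<\gamma}$ of subsets of $\omega$ is
\emph{free} if
$\{a_\alpha\mid\alpha<\beta\}\cup\{a^0_\alpha\mid\beta\le\alpha<\gamma\}$ is
centered for all $\beta\le\gamma$. It is \emph{maximal} if it has no proper free
end-extension. The least cardinality of a maximal free sequence is denoted
by~$\mf f$.
\end{definition}

This cardinal comes from the work of Monk~\cite{monk}, who proved
$\mf r\le\mf f$ and asked how it compares with the ultrafilter number. Goldstern
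and Shelah~\cite{GS} had forced $\mf r<\mf u$, and Shelah~\cite{shelah} had
forced $\mf i<\mf u$. Both used countable support iterations, giving
$\mf c=\omega_2$. Chodounsk\'y, Fischer and Greb\'{\i}k~\cite{CFG} constructed
under \textsf{CH} a maximal free sequence which survives Shelah's iteration, and
so obtained the consistency of
\[ \omega_1=\mf i=\mf f<\mf u=\omega_2 . \]
They asked whether any of $\mf i<\mf f$, $\mf r<\mf f$ and $\mf u<\mf f$ is
consistent.

In Section~\ref{sec:zfc} we show that their theorem does not depend on the
model. We prove that $\mf f\le\mf u$, and that $\mf f=\mf r$ whenever
$\mf d=\mf i<\aleph_\omega$. Thus $\mf i=\omega_1$ outright implies
$\mf f=\omega_1$.

The natural common strengthening of these results would be the equality
$\mf f=\mf r$. The remaining sections show that it can fail.
Theorem~\ref{thm:main} gives c.c.c.\ extensions in which
\[ \kappa=\mf r<\mf f=\mf u=\mf c=\lambda \]
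for arbitrary regular $\omega_2\le\kappa<\lambda$. We know of no earlier model
of $\mf r<\mf u$ with $\mf c>\omega_2$. The question about $\mf i<\mf f$ is
answered only in part: this inequality is impossible when $\mf c\le\omega_2$.

The forcing construction borrows several ideas. The analysis of Laver forcing
follows Baumgartner and Dordal~\cite{BD} and Brendle and Hru\v{s}\'ak~\cite{BH}.
Building a filter along a chain of models so that its forcing preserves a given
family of reals is a method of Blass and Shelah~\cite{BS}. The last step uses a
poset in the style of Hechler~\cite{hechler}. It was suggested by the coverings
of compact spaces by closed nowhere dense P-sets due to Kunen, van Mill and
Mills~\cite{KvMM} and to Balcar, Frankiewicz and Mills~\cite{BFM}.
Sections~\ref{sec:towards}--\ref{sec:cover} use nothing from
Section~\ref{sec:zfc} beyond Observation~\ref{obs:ext} and
Proposition~\ref{prop:u}.

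\section{Upper bounds}\label{sec:zfc}

As in~\cite{CFG}, for a free sequence $A=\sq{a_\alpha\mid\alpha<\gamma}$ let
$\comb(A)$ consist of the sets
$\bigcap_{\alpha\in\Gamma}a_\alpha\cap\bigcap_{\alpha\in\Delta}a^0_\alpha$, where
$\Gamma,\Delta\subseteq\gamma$ are finite and every element of $\Gamma$ is below
every element of $\Delta$. The following restates the definition.

\begin{observation}\label{obs:ext}
If $A$ is free, then $A\conc\sq a$ is free if and only if
\begin{enumerate}
\item[(i)] $a\cap u$ is infinite for every finite intersection $u$ of terms
of $A$, and
\item[(ii)] $a^0\cap c$ is infinite for every $c\in\comb(A)$.
\end{enumerate}
In particular, a free sequence generating an ultrafilter is maximal.
\end{observation}

In~\cite{CFG} the cardinal $\mf f$ is bounded by the character of any
ultrafilter whose character and $\pi$-character agree. A variant of the
successor length example at the end of \cite[Section~2]{CFG} removes this
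restriction.

\begin{proposition}\label{prop:u}
$\mf f\le\mf u$.
\end{proposition}
\begin{proof}
Split $\omega$ into infinite sets $X$ and $Y$. Let
$\{u_\alpha\mid\alpha<\mf u\}$ be a base of an ultrafilter on $X$, and let
$\{b_\alpha\mid\alpha<\mf u\}$ be an independent system on $Y$. Consider
\[ \sq{u_\alpha\cup b_\alpha\mid\alpha<\mf u}\conc\sq X . \]
For $\beta\le\mf u$ the family required to be centered contains $X^0=Y$, and it
is centered by the independence of the sets $b_\alpha$. For $\beta=\mf u+1$ it
generates an ultrafilter. So the sequence is free and maximal.
\end{proof}

For an independent system $\mc A$ let $\mathbf C_{\mc A}$ be the poset of finite
partial functions from $\mc A$ to $2$, and put
$\mc A^h=\bigcap_{a\in\dom h}a^{h(a)}$. The system is \emph{dense} if for every
$Z\subseteq\omega$ there are densely many $h$ such that $\mc A^h$ is almost
contained in $Z$ or in $Z^0$. We use the following known results.

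\begin{fact}\label{fact:known}\leavevmode
\begin{enumerate}
\item $\mf r\le\mf i$ and $\mf d\le\cof(\mc M)\le\mf i$; see \cite{blass,BHH}.
\item $\mf r\ge\min\{\mf d,\mf u\}$; see \cite{aubrey}.
\item There is a dense independent system of size $\mf i$; see
\cite[Lemmas~6.6 and~6.7]{GS} and \cite[Section~5]{CFG}.
\item The Cohen poset has a family of $\cof(\mc M)$ dense open sets such that
every dense open set contains one of them; see \cite{fremlin,BHH}.
\end{enumerate}
\end{fact}

The next proof places differences of consecutive terms inside prescribed sets.
This device was applied to towers under $\mf t=\mf c$ in \cite[Section~5]{CFG}.
The second hypothesis of the theorem is automatic when $\mf i<\aleph_\omega$.

\begin{theorem}\label{thm:zfc}
If $\mf d=\mf i$ and $\cof([\mf i]^\omega,\subseteq)=\mf i$, then $\mf f=\mf r$.
\end{theorem}
\begin{proof}
If $\mf r<\mf d$, then $\mf u=\mf r$ by Fact~\ref{fact:known}(2), and
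Proposition~\ref{prop:u} applies. So assume $\mf r=\mf d=\mf i=\kappa$, and fix
a dense independent system $\mc A$ of size $\kappa$. Let $\mc N$ be the ideal of
all $Z$ such that $\mc A^h\cap Z$ is finite for densely many $h$, and let
$\mc F$ be the dual filter. Since $\mc A$ is dense, $Z\notin\mc N$ if and only
if $\mc A^h\subseteq^*Z$ for some $h$.

\begin{claim*}
The filter $\mc F$ has a base of size at most $\kappa$.
\end{claim*}
Fix a cofinal family of $\kappa$ countably infinite subsets $\mc B$ of $\mc A$.
For each of them fix dense open subsets $O$ of $\mathbf C_{\mc B}$ as in
Fact~\ref{fact:known}(4). This gives at most $\kappa$ sets
$\bigcup_{h\in O}\mc A^h$, and all of them are in $\mc F$.

Let $Z\in\mc N$. Any given point can be removed from $\mc A^h$ by extending $h$
at one new coordinate. Hence $O_Z=\{h\mid\mc A^h\cap Z=\emptyset\}$ is dense and
open. It contains a maximal antichain, which is countable and so lies in
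$\mathbf C_{\mc B}$ for one of the chosen $\mc B$. Then
$O_Z\cap\mathbf C_{\mc B}$ is dense and open in $\mathbf C_{\mc B}$, so it
contains one of the chosen sets $O$. The set $\bigcup_{h\in O}\mc A^h$ is
disjoint from $Z$.\claimdone

\begin{claim*}
If $\mc C\subseteq[\omega]^\omega$ and $|\mc C|<\kappa$, then some $Y\in\mc N$
has infinite intersection with every member of $\mc C$.
\end{claim*}
As $|\mc C|<\mf r$, we can choose sets $P_s$ for $s\in2^{<\omega}$ such that
$P_\emptyset=\omega$, the sets $P_{s\conc0}$ and $P_{s\conc1}$ partition $P_s$,
and $P_s\cap c$ is infinite for all $c\in\mc C$. Fix $z\in2^\omega$. As
$|\mc C|<\mf d$, there is $g\in\omega^\omega$ such that for each $c\in\mc C$ we
have $g(n)>\min\bigl((c\cap P_{z\restriction n})\setminus n\bigr)$ for
infinitely many $n$. Put $Y_z=\bigcup_n\bigl(P_{z\restriction n}\cap g(n)\bigr)$.
This set has infinite intersection with every $c\in\mc C$, and it is almost
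contained in every $P_{z\restriction n}$.

The sets $Y_z$ are thus pairwise almost disjoint. Each $Y_z\notin\mc N$ almost
contains some $\mc A^{h_z}$, and these conditions $h_z$ are pairwise
incompatible. Since $\mathbf C_{\mc A}$ is c.c.c., some $Y_z$ belongs to
$\mc N$.\claimdone

Let $\{u_\beta\mid\beta<\kappa\}$ be a base of $\mc F$ and let
$\mathbf C_{\mc A}=\{h_\beta\mid\beta<\kappa\}$. We build a free sequence
$\sq{a_\alpha\mid\alpha<\kappa}$ of members of $\mc F$ such that
\[ a_{2\beta}\subseteq u_\beta\qquad\text{and}\qquad
a_{2\beta}\setminus a_{2\beta+1}\subseteq\mc A^{h_\beta}. \]
Freeness is preserved at limit stages. Condition (i) of
Observation~\ref{obs:ext} holds at every step, because all terms are in $\mc F$.

Suppose $A=\sq{a_\alpha\mid\alpha<2\beta}$ is given. Apply the second claim to
$\comb(A)$ to get $Y\in\mc N$, and put $a_{2\beta}=u_\beta\setminus Y$. Then
$A'=A\conc\sq{a_{2\beta}}$ is free. Next apply the claim to the members of
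$\comb(A')$ together with the sets $u\cap\mc A^{h_\beta}$, where $u$ is a finite
intersection of terms of $A'$. The latter sets are infinite since $u\in\mc F$.
With the resulting $Y'\in\mc N$ put
\[ a_{2\beta+1}=\omega\setminus\bigl(Y'\cap(a_{2\beta}^0\cup\mc A^{h_\beta})\bigr). \]
To check (ii), let $c\in\comb(A')$. If $c$ is an intersection of terms of $A'$,
then $c\cap\mc A^{h_\beta}\cap Y'$ is infinite. Otherwise
$c\cap a^0_{2\beta}\in\comb(A')$, so $c\cap a^0_{2\beta}\cap Y'$ is infinite.

It remains to see that no set $Z$ end-extends the final sequence. If
$Z\in\mc N$, then $Z$ is disjoint from some $a_{2\beta}$, and (i) fails. If
$Z\notin\mc N$, then $Z$ almost contains some
$a_{2\beta}\setminus a_{2\beta+1}$, and (ii) fails. Hence
$\mf f\le\kappa=\mf r$.
\end{proof}

\begin{corollary}
If $\mf i=\omega_1$, then $\mf f=\omega_1$. Consequently
$\omega_1=\mf i=\mf f<\mf u$ holds in every model of $\omega_1=\mf i<\mf u$, and
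$\mf f\le\min\{\mf i,\mf u\}$ holds whenever $\mf c\le\omega_2$.
\end{corollary}

\section{Towards $\mf r<\mf f$}\label{sec:towards}

From now on $\lambda>\omega_2$ is a regular cardinal and
$\bar X=\sq{X_\xi\mid\xi<\lambda}$ is a sequence of subsets of $\omega$. The
phrase \emph{for almost all $\xi$} means for all $\xi$ in some closed unbounded
subset of $\lambda$. All forcing notions will be c.c.c., so $\lambda$ stays
regular.

\begin{definition}
A sequence $\sq{b_j\mid j\in\omega}$ of subsets of $\omega$ is \emph{escaping}
if there is $r\in\omega$ such that $|b_j|\le r$ and $b_j\cap j=\emptyset$ for
all $j$.

We say that $\bar X$ is \emph{thin} if for every escaping sequence
$\sq{b_j\mid j\in\omega}$, for almost all $\xi$ there are infinitely many $j$
with $b_j\cap X_\xi=\emptyset$.

We say that $\bar X$ \emph{hits} a filter $\mc T$ on $\omega$ if for every
$\mc T$-positive set $B$, for almost all $\xi$ the set $B\cap X_\xi$ is
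infinite.
\end{definition}

Using singletons for $b_j$, we see that if $\bar X$ is thin and $B$ is infinite,
then $B\setminus X_\xi$ is infinite for almost all $\xi$. The lower bound on
$\mf f$ will come from the following criterion.

\begin{proposition}\label{prop:crit}
Suppose that $\bar X$ is thin and hits $\mc T$. Suppose also that for every
ultrafilter $\mc U$ on $\omega$ there is a finite-to-one $g\in\omega^\omega$
such that $g^{-1}[T]\in\mc U$ for all $T\in\mc T$. Then $\mf f\ge\lambda$.
\end{proposition}
\begin{proof}
Let $A$ be a free sequence of size less than $\lambda$. Extend its terms to an
ultrafilter $\mc U$ and take $g$ as above. If $u$ is a finite intersection of
terms of $A$, then $g[u]$ is $\mc T$-positive. If $c\in\comb(A)$, then $g[c]$ is
infinite. There are fewer than $\lambda$ such $u$ and $c$, so for some $\xi$ all
the sets $g[u]\cap X_\xi$ and $g[c]\setminus X_\xi$ are infinite. By
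Observation~\ref{obs:ext}, the set $g^{-1}[X_\xi]$ end-extends $A$.
\end{proof}

The model is built in two steps. In Section~\ref{sec:forcing} we obtain a thin
sequence hitting a filter with $\omega_1$ generators, in a model $W$ whose
extensions by one Cohen real satisfy $\mf r=\omega_1$. In
Section~\ref{sec:cover} we add the functions $g$ by a small poset, each of whose
reals lies in such an extension of $W$. Both steps use the next lemma.

\begin{lemma}\label{lem:pres}
Let $\bar X$ belong to a model $M$.
\begin{enumerate}
\item If in $M$ the sequence $\bar X$ is thin and hits $\mc T$, then it is thin
and hits the filter generated by $\mc T$ in every extension by a c.c.c.\ poset
of size less than $\lambda$.
\item Let $\sq{M_\beta\mid\beta\le\alpha}$ be the models given by a finite
support c.c.c.\ iteration over $M$ of limit length $\alpha\le\omega_1$. Let
$\mc T_\beta\in M_\beta$ be filters increasing with $\beta<\alpha$. If in each
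$M_\beta$, $\beta<\alpha$, the sequence $\bar X$ is thin and hits $\mc T_\beta$,
then in $M_\alpha$ it is thin and hits the filter generated by
$\bigcup_{\beta<\alpha}\mc T_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the conclusion fails in the extension by a generic filter $G$. The
witness is a positive set $B$ or an escaping sequence $\sq{b_j\mid j\in\omega}$.
Fix a name for it; in the second case choose one that is forced to be escaping
with a fixed bound $r$. Let $\varphi(\xi,k)$ be the statement
``$\dot B\cap X_\xi\subseteq k$'' in the first case, and
``$\dot b_j\cap X_\xi\ne\emptyset$ for all $j\ge k$'' in the second.

For stationarily many $\xi$ there are $p_\xi\in G$ and $k_\xi$ with
$p_\xi\Vdash\varphi(\xi,k_\xi)$. Passing to a stationary subset, we may assume
$k_\xi=k$. In (1) we may also assume $p_\xi=p$; let $M'=M$ and let $Q$ be the
poset below $p$. In (2) we may assume that all $p_\xi$ lie in the same initial
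part of the iteration, of length $\beta<\alpha$; let $M'=M_\beta$ and let $Q$ be
the rest of the iteration. In both situations the set
$S=\{\xi\mid{}\Vdash_Q\varphi(\xi,k)\}$ belongs to $M'$ and is stationary there.

In the first case let $B'=\{n\mid\exists q\in Q\ \,q\Vdash n\in\dot B\}$. This
set is in $M'$ and contains $B$, so it is positive for the relevant filter of
$M'$. But $B'\cap X_\xi\subseteq k$ for all $\xi\in S$, a contradiction.

In the second case work in $M'$, and for each $j$ choose a condition in $Q$
forcing $\dot b_j=e_j$ for some $e_j$. The sequence $\sq{e_j\mid j\in\omega}$ is
escaping, and $e_j\cap X_\xi\neq\emptyset$ for all $j\ge k$ and $\xi\in S$. This
contradicts thinness in $M'$.
\end{proof}

\section{The forcing notion}\label{sec:forcing}

We first isolate the filters whose Laver forcing preserves thinness.

\begin{definition}
A filter $\mc F$ on a countable set is \emph{tame} if the following holds. Let
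$Y$ be $\mc F$-positive, let $r\in\omega$, and let
$f\colon Y\to[\omega]^{\le r}$ be such that none of the sets
$\{x\in Y\mid n\in f(x)\}$, $n\in\omega$, is $\mc F$-positive. Then
$\{x\in Y\mid f(x)\cap X_\xi=\emptyset\}$ is $\mc F$-positive for almost all
$\xi$.
\end{definition}

\begin{observation}\label{obs:ctbl}
If $\bar X$ is thin, then every countably generated filter is tame. Indeed,
given $Y$, $f$ and a decreasing base $\{F_j\mid j\in\omega\}$, choose
$x_j\in Y\cap F_j$ with $f(x_j)\cap j=\emptyset$, and apply thinness to
$\sq{f(x_j)\mid j\in\omega}$.
\end{observation}

For $s\in2^{<\omega}$ let $[s]$ be the set of extensions of $s$ in
$2^{<\omega}$. A set is \emph{dense} if it meets every $[s]$, and a family is
\emph{densely centered} if all its finite intersections are dense. A maximal
densely centered family $\mc D$ is a filter on $2^{<\omega}$ containing all dense
open sets. We write $\mc D_s$ for the filter generated by $\mc D$ and $[s]$.

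\begin{observation}\label{obs:local}
Let $\mc D$ be maximal densely centered and let $Y\subseteq2^{<\omega}$. Then
for densely many $s$, either $Y$ or its complement belongs to $\mc D_s$.
\end{observation}
\begin{proof}
Given $s_0$, let $Y'=Y\cup(2^{<\omega}\setminus[s_0])$. If $Y'\in\mc D$, then
$Y\in\mc D_{s_0}$. Otherwise $Y'\cap D\cap[s]=\emptyset$ for some $D\in\mc D$
and some $s$. As $D$ is dense, $s$ must extend $s_0$, and the complement of $Y$
is in $\mc D_s$.
\end{proof}

\begin{lemma}\label{lem:filter}
If $\mf c=\lambda$ and $\bar X$ is thin, then there is a maximal densely
centered family $\mc D$ such that every $\mc D_s$ is tame.
\end{lemma}
\begin{proof}
Let $\theta$ be large. Fix a continuous increasing chain
$\sq{N_\xi\mid\xi<\lambda}$ of elementary submodels of $H(\theta)$ of size less
than $\lambda$, with $\bar X\in N_0$ and with every real in some $N_\xi$. Let
$C$ be the closed unbounded set of those $\xi$ with $N_\xi\cap\lambda=\xi$. Each
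$\xi\in C$ lies in every closed unbounded subset of $\lambda$ that belongs to
$N_\xi$. So for $\xi\in C$, every escaping sequence in $N_\xi$ has a term
disjoint from $X_\xi$.

Say that $f\colon2^{<\omega}\to[\omega]^{\le r}$ \emph{vanishes along} a family
if the family contains $\{x\mid n\notin f(x)\}$ for every $n$. Put
$Z(f,\xi)=\{x\mid f(x)\cap X_\xi=\emptyset\}$. We construct increasing families
$\mc D(\xi)$, $\xi\in C$, each maximal among the densely centered subfamilies of
$\mc P(2^{<\omega})\cap N_\xi$. The first one is arbitrary. At limit points of
$C$ we take unions, which preserves maximality.

Let $\xi\in C$ and let $\xi'$ be the next element of $C$. We claim that
\[ \mc D(\xi)\cup\{Z(f,\xi)\mid f\in N_\xi\text{ vanishes along }\mc D(\xi)\} \]
is densely centered. The family $\mc D(\xi)$ is closed under finite
intersections, and the functions in question are closed under finite pointwise
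unions. So it suffices to consider one $D\in\mc D(\xi)$ and one $f$. Given $s$,
let $x_j$ be the first element of $D\cap[s]$ with $f(x_j)\cap j=\emptyset$, in a
fixed recursive enumeration of $2^{<\omega}$. The sequence
$\sq{f(x_j)\mid j\in\omega}$ is escaping and belongs to $N_\xi$. Hence some
$x_j$ is in $D\cap[s]\cap Z(f,\xi)$, as required. The displayed family is a
subset of $N_{\xi'}$, and we extend it to $\mc D(\xi')$.

Let $\mc D=\bigcup_{\xi\in C}\mc D(\xi)$. It is maximal densely centered, and
$\mc D\cap N_\xi=\mc D(\xi)$ for $\xi\in C$. Therefore, if $f$ vanishes along
$\mc D$, then $Z(f,\xi)\in\mc D$ for almost all $\xi$.

Finally let $Y$ and $f$ be as in the definition of tameness for $\mc D_s$. Let
$f'$ agree with $f$ on $Y\cap[s]$ and take the value $\emptyset$ elsewhere. Then
$f'$ vanishes along $\mc D$. For almost all $\xi$ the set
$Y\cap[s]\cap Z(f',\xi)$ is thus $\mc D_s$-positive, and it is contained in
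$\{x\in Y\mid f(x)\cap X_\xi=\emptyset\}$.
\end{proof}

Let $\bar{\mc F}=\sq{\mc F_k\mid k\in\omega}$, where $\mc F_k$ is a filter on a
countable set $S_k$. A \emph{node} is a finite sequence $\sigma$ with
$\sigma(k)\in S_k$ for all $k<|\sigma|$. The Laver forcing
$\mathbf L(\bar{\mc F})$ consists of the trees $p$ of nodes which have a stem
and satisfy $\{x\mid\sigma\conc x\in p\}\in\mc F_{|\sigma|}$ for every
$\sigma\in p$ extending the stem. It is ordered by inclusion. Finitely many
conditions with the same stem are compatible, so the poset is $\sigma$-centered.
The generic branch $\ell$ has the following property.
\begin{enumerate}
\item[(L1)] If $\sq{F_k\mid k\in\omega}$ is a ground model sequence with
$F_k\in\mc F_k$, then $\ell(k)\in F_k$ for all but finitely many $k$.
\end{enumerate}
A node $\sigma$ \emph{favors} a statement $\varphi$ if no condition with stem
$\sigma$ forces $\neg\varphi$. The next two properties follow directly from this
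definition.
\begin{enumerate}
\item[(L2)] If $\sigma\in p$ extends the stem of $p$ and favors $\varphi$, then
some extension of $p$ forces $\varphi$.
\item[(L3)] If $\sigma\conc x$ favors $\varphi$ for an
$\mc F_{|\sigma|}$-positive set of $x$, then $\sigma$ favors $\varphi$.
\end{enumerate}

\begin{lemma}\label{lem:thin}
If $\bar X$ is thin and every $\mc F_k$ is tame, then $\mathbf L(\bar{\mc F})$
forces that $\bar X$ is thin.
\end{lemma}
\begin{proof}
Let $\sq{\dot b_j\mid j\in\omega}$ be forced to be escaping with bound $r$.

\begin{claim*}
For every $j$ and every node $\sigma$ there is $e\in[\omega\setminus j]^{\le r}$
such that for almost all $\xi$, if $e\cap X_\xi=\emptyset$, then $\sigma$ favors
$\dot b_j\cap X_\xi=\emptyset$.
\end{claim*}
Fix $j$, and call $\sigma$ \emph{fine} if such an $e$ exists. The stem of a
condition forcing $\dot b_j=e$ is fine, with witness $e$.

Suppose that $\sigma\conc x$ is fine, with witness $e_x$, for all $x$ in an
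$\mc F_{|\sigma|}$-positive set $Y$. We show that $\sigma$ is fine. Choose $e$
of the largest possible size such that $Y'=\{x\in Y\mid e\subseteq e_x\}$ is
positive. Then $e\in[\omega\setminus j]^{\le r}$, and by the choice of $e$
tameness applies to the function $x\mapsto e_x\setminus e$ on $Y'$. So for
almost all $\xi$ the set
$\{x\in Y'\mid(e_x\setminus e)\cap X_\xi=\emptyset\}$ is positive, and $\xi$
satisfies the implication of the claim for each of the countably many pairs
$\sigma\conc x$, $e_x$. If also $e\cap X_\xi=\emptyset$, then $\sigma\conc x$
favors $\dot b_j\cap X_\xi=\emptyset$ for positively many $x$. By (L3) so does
$\sigma$.

Consequently, if some node were not fine, it would be the stem of a condition
with no fine node above the stem. This condition has an extension deciding
$\dot b_j$, whose stem is fine, a contradiction.\claimdone

Let $e_{\sigma,j}$ be given by the claim. For each $\sigma$ the sequence
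$\sq{e_{\sigma,j}\mid j\in\omega}$ is escaping. Hence for almost all $\xi$,
every node favors $\dot b_j\cap X_\xi=\emptyset$ for infinitely many $j$. For
such $\xi$ it is forced, by (L2), that $\dot b_j\cap X_\xi=\emptyset$ for
infinitely many $j$.
\end{proof}

In the next lemma the filters with odd indices are arbitrary.

\begin{lemma}\label{lem:hit}
Suppose that $\bar X$ hits a countably generated filter $\mc T$, and that
$\mc F_{2k}=\mc T$ for all $k$. Then $\mathbf L(\bar{\mc F})$ forces that
$t=\{\ell(2k)\mid k\in\omega\}$ is an infinite set almost contained in every
member of $\mc T$, and that $\bar X$ hits the filter generated by $t$ and the
cofinite sets.
\end{lemma}
\begin{proof}
The first statement follows from (L1). Let $\dot B$ be forced to be an infinite
subset of $t$. For $\sigma$ of even length put
\[ B_\sigma=\{n\mid\sigma\conc n\text{ favors }n\in\dot B\}. \]

\begin{claim*}
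Every condition $p$ contains a node $\sigma$ of even length, extending the stem,
such that $B_\sigma$ is $\mc T$-positive.
\end{claim*}
Suppose not. For each $\sigma\in p$ of even length extending the stem and each
$n\notin B_\sigma$, choose a condition $p_{\sigma,n}$ with stem $\sigma\conc n$
which forces $n\notin\dot B$. Let $q$ consist of those $\tau\in p$ such that,
whenever $\sigma$ is as above and $\sigma\conc n\subseteq\tau$, we have
$n\notin B_\sigma$ and $\tau\in p_{\sigma,n}$. The successors of any node are
subject to finitely many requirements, each met on a set in the relevant filter.
So $q$ is a condition. It forces $\ell(2k)\notin\dot B$ whenever $2k$ is at
least the length of the stem. Thus it forces that $\dot B$ is finite, a
contradiction.\claimdone

Since $\mc T$ has a countable base, almost all $\xi$ have the property that
$B_\sigma\cap X_\xi$ is $\mc T$-positive whenever $B_\sigma$ is. Fix such a
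$\xi$, a condition $p$ and $m\in\omega$. Take $\sigma$ from the claim, and
choose $n>m$ in $B_\sigma\cap X_\xi$ with $\sigma\conc n\in p$. By (L2) some
extension of $p$ forces $n\in\dot B$. Hence $\dot B\cap X_\xi$ is forced to be
infinite.
\end{proof}

\begin{proposition}\label{prop:W}
Assume \textsf{GCH}. There is a c.c.c.\ extension $W$, by a poset of size
$\lambda$, which contains a sequence $\bar X$ and a $\subseteq^*$-decreasing
sequence $\sq{t_\alpha\mid\alpha<\omega_1}$ of infinite sets such that
\begin{enumerate}
\item $\bar X$ is thin and hits the filter $\mc T$ generated by the sets
$t_\alpha$ and the cofinite sets,
\item $\mf r=\omega_1$ in $W[c]$ whenever $c$ is a Cohen real over $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V_0$ be obtained by adding $\lambda$ Cohen reals $X_\xi\subseteq\omega$.
Each real of $V_0$ depends on countably many of them, and the others are Cohen
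generic over it. So in $V_0$ the sequence $\bar X$ is thin and hits the cofinite
filter.

Let $\sq{s_k\mid k\in\omega}$ list each element of $2^{<\omega}$ infinitely
often. We define a finite support iteration of length $\omega_1$ over $V_0$,
with intermediate models $V_\alpha$ and final model $W$. Each $V_\alpha$
satisfies $\mf c=\lambda$. Let $\mc T_\alpha$ be the filter generated by
$\{t_\beta\mid\beta<\alpha\}$ and the cofinite sets. The inductive hypothesis is
that in $V_\alpha$ the sequence $\bar X$ is thin and hits $\mc T_\alpha$.

In $V_\alpha$ take $\mc D^\alpha$ from Lemma~\ref{lem:filter}, and force with
$\mathbf L(\bar{\mc F})$, where
\[ \mc F_{2k}=\mc T_\alpha,\qquad\mc F_{2k+1}=\mc D^\alpha_{s_k}. \]
If $\ell$ is the generic branch, put $t_\alpha=\{\ell(2k)\mid k\in\omega\}$ and
$x^\alpha_k=\ell(2k+1)$. The inductive hypothesis passes to successor stages by
Observation~\ref{obs:ctbl} and Lemmas~\ref{lem:thin} and~\ref{lem:hit}. It
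passes to limit stages, including $\omega_1$, by Lemma~\ref{lem:pres}(2). This
proves (1).

We turn to (2). By (L1), $x^\alpha_k$ extends $s_k$ for all but finitely many
$k$. So $E_\alpha=\{x^\alpha_k\mid k\in\omega\}$ is dense. Also by (L1),
$E_\alpha$ is almost contained in every member of $\mc D^\alpha$. For
$s\in2^{<\omega}$ let $n_\alpha(s)$ be the largest $k\le|s|$ with
$x^\alpha_k\subseteq s$, or $0$ if there is none. For every $k$ the set
$\{s\mid n_\alpha(s)\ge k\}$ is dense and open.

Let $c\in2^\omega$ be Cohen over $W$. Then $n_\alpha(c\restriction m)$ tends to
infinity with $m$, and infinitely many initial segments of $c$ lie in
$E_{\alpha+1}$. Hence the set
\[ R_\alpha=\{n_\alpha(x)\mid x\in E_{\alpha+1},\ x\subset c\} \]
is infinite. We show that $\{R_\alpha\mid\alpha<\omega_1\}$ is reaping in
$W[c]$.

Let $Z\subseteq\omega$ be in $W[c]$. It has a countable name $\dot Z$ for the
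poset $2^{<\omega}$, and this name lies in some $V_\alpha$. The set of
conditions deciding $k\in\dot Z$ is dense and open, so it belongs to
$\mc D^\alpha$. By (L1) there is $k_0>0$ such that $x^\alpha_k$ decides
$k\in\dot Z$ for all $k\ge k_0$. Thus every $s$ with $n_\alpha(s)\ge k_0$
decides $n_\alpha(s)\in\dot Z$. Put
\[ Y=\{s\mid s\Vdash n_\alpha(s)\in\dot Z\}\in V_{\alpha+1}. \]
By Observation~\ref{obs:local} and the genericity of $c$, there are $s\subset c$
and $D\in\mc D^{\alpha+1}$ such that $D\cap[s]$ is contained in $Y$ or disjoint
from $Y$. All but finitely many $x\in E_{\alpha+1}$ with $x\subset c$ lie in
$D\cap[s]$ and satisfy $n_\alpha(x)\ge k_0$. So $R_\alpha\subseteq^*Z$ in the
first case, and $R_\alpha\subseteq^*Z^0$ in the second.
\end{proof}

\section{Covering the ultrafilters}\label{sec:cover}

Let $V$ be the ground model of Proposition~\ref{prop:W}, and let $\Phi$ be the
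set of all functions from $\omega_1$ to $\omega_1$ in $V$. Then
$|\Phi|=\omega_2$. In any c.c.c.\ extension of $V$, every function from
$\omega_1$ to $\omega_1$ is bounded everywhere by a member of $\Phi$. Let
$\Gamma$ be the disjoint union of $\omega_1$ and $\Phi$. Below, $\delta$ ranges
over $\omega_1$ and $\phi$ over $\Phi$.

We define a poset $\mathbf P$ in $W$. A condition $p$ consists of a finite set
$a_p\subseteq\Gamma$, a number $m_p\in\omega$, and functions
$p_i\colon m_p\to\omega$ for $i\in a_p$, with $p_i(n)\ge n$ for all $n<m_p$. We
let $q\le p$ if $a_q\supseteq a_p$, $m_q\ge m_p$, $q_i\supseteq p_i$ for
$i\in a_p$, and
\begin{equation}\label{eq:order}
q_\delta(n)\in t_{\phi(\delta)}\quad\text{or}\quad q_\phi(n)\in t_\delta
\end{equation}
for all $\delta,\phi\in a_p$ and all $n$ with $m_p\le n<m_q$. For
$I\subseteq\Gamma$ let $\mathbf P_I=\{p\in\mathbf P\mid a_p\subseteq I\}$.

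For a finite $a\subseteq\Gamma$ let $T_a$ be the intersection of the sets
$t_\delta\cap t_{\phi(\delta)}$ for $\delta,\phi\in a$, with $T_a=\omega$ if
there is no such pair. The set $T_a$ is infinite. For $\delta,\phi\in a$,
requirement \eqref{eq:order} is met as soon as one of the two values lies in
$T_a$.

\begin{lemma}\label{lem:P}
The poset $\mathbf P$ has size $\omega_2$ and the Knaster property. Each
$\mathbf P_I$ is a complete subposet of $\mathbf P$.
\end{lemma}
\begin{proof}
If $m_p=m_q$ and $p_i=q_i$ for $i\in a_p\cap a_q$, then the union of $p$ and $q$
extends both. The Knaster property follows by the $\Delta$-system lemma.

Let $p\restriction I$ be obtained from $p$ by discarding the coordinates outside
$I$. If two members of $\mathbf P_I$ have a common extension $p$, then
$p\restriction I$ is one as well. Now let $p\in\mathbf P$, and let
$q\le p\restriction I$ with $q\in\mathbf P_I$. For each $i\in a_p\setminus I$
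prolong $p_i$ to length $m_q$, using a value from $T_{a_p}\setminus n$ at each
new position $n$. Add these functions to $q$. The resulting condition extends
$q$, since the length has not changed. It also extends $p$. Indeed,
\eqref{eq:order} holds for pairs in $a_p\cap I$ because $q\le p\restriction I$,
and it holds for the other pairs in $a_p$ by the choice of the new values.
\end{proof}

Any condition can be given a new coordinate, and it can be lengthened using
values from $T_{a_p}$. So $\mathbf P$ adds functions $g_i\in\omega^\omega$ for
$i\in\Gamma$. They satisfy $g_i(n)\ge n$ and hence are finite-to-one. Moreover,
for all $\delta$ and $\phi$,
\begin{equation}\label{eq:cover}
g_\delta^{-1}[t_{\phi(\delta)}]\cup g_\phi^{-1}[t_\delta]\quad\text{is cofinite.}
\end{equation}

\begin{lemma}\label{lem:cover}
In any c.c.c.\ extension of $V$ containing the sets $t_\alpha$ and the functions
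$g_i$, for every ultrafilter $\mc U$ there is $i\in\Gamma$ such that
$g_i^{-1}[t_\alpha]\in\mc U$ for all $\alpha<\omega_1$.
\end{lemma}
\begin{proof}
Suppose that no $\delta<\omega_1$ serves as $i$. For each $\delta$ choose
$\alpha(\delta)$ with $g_\delta^{-1}[t_{\alpha(\delta)}]\notin\mc U$, and take
$\phi\in\Phi$ with $\phi(\delta)\ge\alpha(\delta)$ for all $\delta$. Since
$t_{\phi(\delta)}\subseteq^*t_{\alpha(\delta)}$ and $g_\delta$ is finite-to-one,
$g_\delta^{-1}[t_{\phi(\delta)}]\notin\mc U$. By \eqref{eq:cover},
$g_\phi^{-1}[t_\delta]\in\mc U$ for every $\delta<\omega_1$. So $i=\phi$ works.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \textsf{GCH}, and let $\kappa$ and $\lambda$ be regular cardinals with
$\omega_2\le\kappa<\lambda$. There is a c.c.c.\ extension in which
\[ \kappa=\mf r<\mf f=\mf u=\mf c=\lambda . \]
\end{theorem}
\begin{proof}
Let $W$ be the model of Proposition~\ref{prop:W}. Force over $W$ with
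$\mathbf P\times\mathbf C_\kappa$, where $\mathbf C_J$ is the poset of finite
partial functions from $J$ to $2$. The whole extension of $V$ is given by a
c.c.c.\ poset of size $\lambda$ which adds $\lambda$ Cohen reals, so
$\mf c=\lambda$.

The poset $\mathbf P\times\mathbf C_\kappa$ has size $\kappa<\lambda$. By
Lemma~\ref{lem:pres}(1), in the final model $\bar X$ is still thin and hits the
filter generated by $\mc T$. Lemma~\ref{lem:cover} and
Proposition~\ref{prop:crit} give $\mf f\ge\lambda$. By Proposition~\ref{prop:u},
$\mf f=\mf u=\lambda$.

By Lemma~\ref{lem:P} and the c.c.c., every real of the final model lies in the
intermediate extension of $W$ by $\mathbf P_I\times\mathbf C_J$, for some
countably infinite sets $I\subseteq\Gamma$ and $J\subseteq\kappa$ from $V$.
There are $\kappa$ such pairs $(I,J)$. Each poset $\mathbf P_I\times\mathbf C_J$
is countable and atomless, so the intermediate model is an extension of $W$ by
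one Cohen real. By Proposition~\ref{prop:W}(2) it has a reaping family of size
$\omega_1$. The union of these $\kappa$ families is reaping in the final model.
Hence $\mf r\le\kappa$.

Finally, any family of fewer than $\kappa$ infinite sets lies in the extension
of $W$ by $\mathbf P\times\mathbf C_J$ for some $J$ of size less than $\kappa$.
A Cohen real added on coordinates outside $J$ splits all its members. Hence
$\mf r=\kappa$.
\end{proof}

Together with the theorem of~\cite{CFG}, this shows that each of the provable
inequalities $\mf r\le\mf f\le\mf u$ is consistently strict. The arguments above
do not settle the following cases.

\begin{question}
Is $\omega_1=\mf r<\mf f$ consistent? Is $\mf f<\mf u$ consistent with
$\mf u>\omega_2$? Is $\mf i<\mf f$ consistent, necessarily with
$\mf c>\omega_2$?
\end{question}

\end{document}
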